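# Instantaneous total loss of regularity and the sharp range of norm inflation for the cubic hyperbolic NLS on $\mathbb T^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, at every initial datum, all pairs $(s,\sigma)$ for which the cubic hyperbolic Schrödinger equation on $\mathbb T^2$ has norm inflation from $H^s$ to $H^\sigma$. Below $s=\frac12$ the loss is total: there are solutions that start in $H^s$ for every $s<\frac12$ and, at each positive time, belong to no $H^\sigma$ with $\sigma>0$. At $s=\frac12$ the loss is arbitrarily small: the flow extends continuously from $H^{1/2}$ to $C_tH^\sigma$ for all $\sigma<\frac12$, although a generic solution leaves $H^{1/2}$ immediately.

## 1. Introduction

We study
$$i\partial_tu+(\partial_x^2-\partial_y^2)u+|u|^2u=0,\qquad (x,y)\in\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2. \tag{1.1}$$
The sign of the nonlinearity is immaterial, since $u\mapsto\bar u(t,y,x)$ reverses it.

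### Previous results

Wang [W] proved local well-posedness in $H^s$ for $s>\frac12$, and showed that the solution map is not $C^3$ for $s<\frac12$. Liu and Zheng [LZ] obtained the failure of $C^3$ regularity at $s=\frac12$. Başakoğlu, Oh and Wang [BOW] extended the local theory to Fourier–Lebesgue spaces.

The strongest ill-posedness result known to me is due to Shen and Wang [SW]: norm inflation from $H^s$ to $H^s$ occurs at the origin exactly when $s\le\frac12$ and $s\ne0$. Liang, Shen and Wang [LSW] transferred this to rational tori. These results leave open whether any derivatives are lost, what happens at nonzero data, and whether general $H^{1/2}$ data have solutions.

### New results

Let $\phi\in H^s$. We say that *$(s,\sigma)$-inflation occurs at $\phi$* if there are times $t_n\to0^+$ and smooth solutions $u^n$ on $[0,t_n]$ such that
$$\|u^n(0)-\phi\|_{H^s}\to0,\qquad \|u^n(t_n)\|_{H^\sigma}\to\infty .$$
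This is trivially true when $\sigma>s$.

**Theorem 1 (Classification).** *Let $\sigma\le s$ and let $\phi\in H^s(\mathbb T^2)$ be arbitrary. Then $(s,\sigma)$-inflation occurs at $\phi$ if and only if*
$$\text{(a) } s<0,\qquad\text{or}\qquad \text{(b) } 0<\sigma\le s<\tfrac12,\qquad\text{or}\qquad \text{(c) } \sigma=s=\tfrac12 .$$

The theorem of [SW] is the case $\phi=0$, $\sigma=s$. The loss in (b) is also realized by individual solutions.

**Theorem 2 (Instantaneous total loss).** *Let $\psi$ be any smooth solution on $[0,T]$, and let $s<\frac12$ and $\varepsilon>0$. There is a solution $u\in C([0,T];L^4)$ with*
$$u(0)\in\bigcap_{r<1/2}H^r,\qquad \|u(0)-\psi(0)\|_{H^s}<\varepsilon,$$
*such that*
$$u(t)\notin H^\sigma\quad\text{for every }\sigma>0\text{ and every }t\in(0,T].$$
*It is a limit of smooth solutions in $C([0,T];L^4)$, and it is the only solution with its datum in the class (5.4).*

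**Theorem 3 (The endpoint).** *Let $B_R$ be the open ball of radius $R$ in $H^{1/2}(\mathbb T^2)$. There is $T=T(R)>0$ with the following properties.*

1. *Smooth data in $B_R$ have smooth solutions on $[0,T]$. The solution map extends uniquely to a map on $B_R$ that is continuous into $C([0,T];H^\sigma)$ for every $\sigma<\frac12$. Its values solve (1.1) in the sense of distributions.*
2. *For data in a dense $G_\delta$ subset of $B_R$, this solution satisfies $u(t)\notin H^{1/2}$ for every $t\in(0,T]$.*

### Method and related ideas

For $s>0$, [SW] uses the exact solutions $fe^{it|f|^2}$, where $f$ depends on one null coordinate. These cannot give Theorem 1(b) in full. Indeed, let $\|f\|_{H^s}\le1$, $0<s<\frac12$ and $t\le1$. Split at height $|f|=K\geq1$ and use $H^s(\mathbb T)\subset L^{2/(1-2s)}$. This bounds the $L^2$ modulus of continuity of $fe^{it|f|^2}$ by $C(K^2|h|^s+K^{-2s/(1-2s)})$. So these solutions stay bounded in $H^\sigma$ for $\sigma<s^2/(1-s)$.

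We use a two-dimensional mechanism. A tall, narrow bump along a null line rotates at a high frequency $\Omega$. A small travelling wave drives it at frequency $2\Omega$, and this parametric resonance creates a hyperbolic orbit. Oscillations that are initially exponentially small then grow to visible size. For Theorem 3, the main point is that the null resonances do not increase the amplitude that governs the growth rate.

Loss down to a positive Sobolev exponent is known for supercritical wave and Schrödinger equations [L, AC, CG]. Exponential growth was used to obtain total loss for linear transport equations in [ACM]. Our proof of case (a) adapts the standard high-to-low argument; see [CK, O] for the elliptic equation. The proof of Theorem 3 uses Bourgain's spaces and divisor counting [B], together with logarithmically short time steps as in [HK]. It is in the spirit of the losing estimates of [BC]. For the use of Baire's theorem in this context, see [CG] and the references there.

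## 2. Null coordinates

Put $x=z+w$ and $y=z-w$. Then (1.1) becomes
$$i\partial_tu+\partial_z\partial_wu+|u|^2u=0,\qquad (z,w)\in\mathbb T^2. \tag{2.1}$$
Functions on the original torus correspond to functions invariant under translation by $(\pi,\pi)$, with equivalent Sobolev norms. The flow preserves this symmetry, and all data constructed below have it.

Write $v=\sum_kv_k(z)e^{ikw}$. We call $v_k$ the $k$-th *row* of $v$, and set $\Pi v=v_0$. Equation (2.1) reads
$$(\partial_t+k\partial_z)u_k=i(|u|^2u)_k .$$
The linear group is $(S(t)v)_k(z)=v_k(z-kt)$. If $f=\Pi u$ and $g=u-f$, then for each $z$
$$\partial_t f=i\big(|f|^2f+2Vf+W\bar f+G\big), \tag{2.2}$$
where
$$V=\Pi|g|^2,\qquad W=\Pi (g^2),\qquad G=\Pi(|g|^2g).$$
Since $V$ is real,
$$\partial_t|f|\le|W||f|+|G|. \tag{2.3}$$

Let $\mathcal A$ be the space of functions with continuous rows and $\|v\|_{\mathcal A}=\sum_k\sup|v_k|<\infty$. For functions of time and space, put
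$$\|v\|_t=\sum_k\|v_k\|_{L^\infty([0,t]\times\mathbb T)},\qquad \mathcal DF(t)=\int_0^tS(t-t')F(t')\,dt'.$$
Both norms are submultiplicative and invariant under conjugation. Moreover,
$$\|S(\cdot)\phi\|_t=\|\phi\|_{\mathcal A},\qquad \|\mathcal DF\|_t\le\int_0^t\|F\|_{t'}\,dt'. \tag{2.4}$$

The contraction principle therefore gives local solutions in $\mathcal A$, which continue as long as their $\mathcal A$ norm stays bounded. If a solution exists on $[0,T]$, so do those with nearby data in $\mathcal A$. By the implicit function theorem, they depend smoothly on the data in the norm $\|\cdot\|_T$. Smooth data give smooth solutions, since $\mathcal A\subset L^\infty$.

Nonzero rows cross a narrow set quickly. For $m\in L^1(\mathbb T)$ and $k\neq0$ we have $\int_0^t|m(z-kt')|\,dt'\le(1+t)\|m\|_{L^1}$. Hence
$$\|(1-\Pi)\mathcal D(m(z)F)\|_t\le(1+t)\|m\|_{L^1}\|F\|_t. \tag{2.5}$$

## 3. A driving wave and a narrow bump

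Fix a smooth solution $\psi$ on $[0,T]$. In Sections 3–5, constants may depend on $\psi$ and $T$, but not on the large parameters $\xi$ and $\Omega$.

**Lemma 3.1.** *Let $j=\pm1$. There are smooth functions $\alpha,\beta$ on $[0,T]\times\mathbb T$, with $|\alpha|^2-|\beta|^2=1$, such that the following holds. For $c\in\mathbb C$ and integers $\xi\ge1$, let $q$ solve the linearization of (2.1) at $\psi$ with $q(0)=ce^{i(\xi z+jw)}$. Then*
$$\Big\|q-\big(c\alpha e^{i\xi(z-jt)}+\bar c\beta e^{-i\xi(z-jt)}\big)e^{ijw}\Big\|_T\lesssim |c|/\xi .$$

*Proof.* The linearized equation is $iq_t+q_{zw}+2|\psi|^2q+\psi^2\bar q=0$. Define $\alpha,\beta$ by $\alpha(0)=1$, $\beta(0)=0$ and
$$(\partial_t+j\partial_z)\alpha=2i(|\psi|^2)_0\,\alpha+i(\psi^2)_{2j}\,\bar\beta,\qquad
(\partial_t+j\partial_z)\beta=2i(|\psi|^2)_0\,\beta+i(\psi^2)_{2j}\,\bar\alpha .$$
Then $|\alpha|^2-|\beta|^2$ is constant along characteristics.

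The proposed approximation solves row $j$ of the linearized equation exactly. In a row $k\ne j$, its error has the form $\sum_\pm r_k^\pm(t,z)e^{\pm i\xi(z-jt)}$, with $\|r_k^\pm\|_{C^1}\lesssim|c|\langle k\rangle^{-10}$. Along $z=z_0+kt$ the phases have derivative $\pm\xi(k-j)$. One integration by parts shows that the Duhamel integral of the error is $O(|c|/\xi)$ in $\|\cdot\|_T$. Now apply (2.4) and Gronwall's inequality. ∎

**Lemma 3.2.** *After an arbitrarily $C^\infty$-small change of $\psi(0)$, the solution exists on $[0,T]$ and satisfies*
$$\psi_1(t,0)\ne0\quad\text{for all }t\in[0,T]. \tag{3.1}$$

*Proof.* Fix a large odd integer $\xi$. Let $\Psi(c,t)$ be row $1$, evaluated at $(t,0)$, of the solution with datum $\psi(0)+ce^{i(\xi z+w)}$. Since $|\alpha|-|\beta|=(|\alpha|+|\beta|)^{-1}\gtrsim1$, Lemma 3.1 shows that the real differential $D_c\Psi(0,t)$ is uniformly invertible. Thus, for $c,c'$ in a small disc,
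$$|\Psi(c,t)-\Psi(c',t)|\gtrsim|c-c'| .$$
Also, $\Psi$ is uniformly Lipschitz in $t$. So $\Psi(c,t)=\Psi(c',t')=0$ implies $|c-c'|\le C_\xi|t-t'|$. The set of $c$ for which (3.1) fails is therefore a Lipschitz image of a subset of $[0,T]$, and has planar measure zero. ∎

Assume (3.1) from now on. Let $2\Omega$ be a large odd integer, and put
$$a=\Omega^{-2/3},\qquad \lambda=(a\Omega)^{1/2}=\Omega^{1/6}.$$
Let $\psi^\sharp=f^\sharp+g^\sharp$, with $f^\sharp=\Pi\psi^\sharp$, be the solution with datum $\psi(0)+ae^{i(2\Omega z-w)}$. The added wave has $\mathcal A$ norm $a$ and $H^{1/2}$ norm $O(\Omega^{-1/6})$. Smooth dependence on the data and Lemma 3.1 with $j=-1$ give
$$\psi^\sharp=\psi+a\big(\alpha e^{2i\Omega(z+t)}+\beta e^{-2i\Omega(z+t)}\big)e^{-iw}+O(a^2) \tag{3.2}$$
in $\|\cdot\|_T$.

Let $\gamma_0(t)$ and $G_*(t)$ be the coefficients $W$ and $G$ of $\psi$ at $z=0$. Define
$$\gamma_+=2(\psi_1\alpha)(t,0),\qquad\gamma_-=2(\psi_1\beta)(t,0),\qquad W_*=\gamma_0+a\gamma_+e^{2i\Omega t}+a\gamma_-e^{-2i\Omega t}.$$
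The functions $\gamma_0,\gamma_\pm,G_*$ are smooth and independent of $\Omega$, and $\gamma_+$ never vanishes. For a large constant $K_0$ independent of $\Omega$, let $\mathcal C$ be the set of continuous triples $c=(V,W,G)$ on $[0,T]$ with $V$ real and
$$|V|\le K_0,\qquad |W-W_*|\le K_0a^2,\qquad |G-G_*|\le K_0a .$$

Finally, let $E=\{z\in\mathbb T:\operatorname{dist}(z,\pi\mathbb Z)\le\Omega^{-4}\}$. Let $\mathcal B$ be the set of continuous $\pi$-periodic functions $h(z)$ supported in $E$ with $|h|\le3\sqrt\Omega$.

**Lemma 3.3.** *For large $\Omega$ and every $h\in\mathcal B$, the solution $u=f+g$ with datum $\psi^\sharp(0)+h$ exists on $[0,T]$, and*
$$\|g-g^\sharp\|_T+\sup_{[0,T]\times E^c}|f-f^\sharp|\lesssim\Omega^{-5/2},\qquad |f|\lesssim\Omega^{1/2},\qquad|\partial_tf|\lesssim\Omega^{3/2}. \tag{3.3}$$
*Its coefficients $c_h(z)=(V,W,G)(\cdot,z)$ belong to $\mathcal C$ for $|z|\le\Omega^{-4}$, and*
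$$\|c_h(z)-c_h(z')\|_{L^\infty[0,T]}\lesssim\Omega^{3/2}|z-z'|. \tag{3.4}$$

It is essential that (3.4) does not depend on the regularity of $h$.

*Proof.* Let
$$D(t)=\|g-g^\sharp\|_t+\sup_{[0,t]\times E^c}|f-f^\sharp| .$$
This function is continuous and $D(0)=0$. While $D\le1$, the coefficients $V,W,G$ are bounded. So (2.3) gives $|f|\lesssim\Omega^{1/2}$, and (2.2) gives $|\partial_tf|\lesssim\Omega^{3/2}$.

Write $u-\psi^\sharp=h+i\mathcal DF$, where $F=|u|^2u-|\psi^\sharp|^2\psi^\sharp$. Then $\|1_{E^c}F\|_t\lesssim D(t)$ and $\|F\|_t\lesssim\Omega^{3/2}$. Row zero of $\mathcal D(1_EF)$ is supported in $E$. Hence (2.4) and (2.5) give
$$D(t)\lesssim\int_0^tD(t')\,dt'+|E|\,\Omega^{3/2}.$$
Thus $D\lesssim\Omega^{-5/2}$. This closes the bootstrap and proves existence and (3.3).

By (3.2) and (3.3), the coefficient $W$ of $u$ equals that of $\psi$ plus
$$2a\psi_1\big(\alpha e^{2i\Omega(z+t)}+\beta e^{-2i\Omega(z+t)}\big)+O(a^2).$$
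The coefficients $V$ and $G$ differ from those of $\psi$ by $O(a)$. For $|z|\le\Omega^{-4}$, replacing $z$ by $0$ in the main terms costs $O(a^2)$. So $c_h(z)\in\mathcal C$.

To prove (3.4), we may assume by approximation that $h$ is smooth. Let $q=\partial_tg$. The equation gives $\|q(0)\|_{\mathcal A}\lesssim\Omega^{3/2}$ and
$$q=S(t)q(0)+i(1-\Pi)\mathcal D\big(2|u|^2u_t+u^2\bar u_t\big),\qquad \|u_t\|_t\lesssim\Omega^{3/2}+\|q\|_t .$$
Splitting into $E^c$ and $E$ as before, we obtain
$$\|q\|_t\lesssim\Omega^{3/2}+\int_0^t\|q\|_{t'}\,dt'+|E|\,\Omega\,\big(\Omega^{3/2}+\|q\|_t\big).$$
Hence $\|q\|_T\lesssim\Omega^{3/2}$. For $k\ne0$ we have $k\partial_zg_k=i(|u|^2u)_k-q_k$, so $\|\partial_zg\|_T\lesssim\Omega^{3/2}$. Together with $\|g\|_T\lesssim1$, this gives (3.4). ∎

## 4. Parametric resonance

Write $\gamma_+=\rho^2e^{i\omega}$, with $\rho>0$ and $\omega$ real and smooth. Let $\rho_0=\min\rho$.

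**Lemma 4.1.** *For all large $\Omega$ and every $\tau\in(0,T]$, there is a map $H_\tau:\mathcal C\times[-1,1]\to\mathbb C$ with $|H_\tau|\le2\sqrt\Omega$ and*
$$|H_\tau(c,\zeta)-H_\tau(\tilde c,\tilde\zeta)|\le\Omega^2\big(\|c-\tilde c\|_\infty+e^{-\rho_0\lambda\tau}|\zeta-\tilde\zeta|\big). \tag{4.1}$$
*Moreover, let $f$ and $\tilde f$ solve the ODE (2.2) with coefficients $c$ and $\tilde c$ and initial values $H_\tau(c,\zeta)$ and $H_\tau(\tilde c,\tilde\zeta)$. Then*
$$|f(\tau)-\tilde f(\tau)|\ge\Omega^{-1}|\zeta-\tilde\zeta|. \tag{4.2}$$

*Proof.* **Step 1: reduction to a pendulum.** With $f=\sqrt I e^{i\theta}$, equation (2.2) becomes
$$\dot I=-2I\operatorname{Im}(We^{-2i\theta})-2\sqrt I\operatorname{Im}(Ge^{-i\theta}),$$
$$\dot\theta=I+2V+\operatorname{Re}(We^{-2i\theta})+I^{-1/2}\operatorname{Re}(Ge^{-i\theta}).$$
We remove the nonresonant terms with the corrector
$$J(t,\theta)=\operatorname{Re}\Big[\gamma_0e^{-2i\theta}+\tfrac a2\gamma_-e^{-2i\Omega t-2i\theta}+2\Omega^{-1/2}G_*e^{-i\theta}\Big].$$
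Introduce coordinates $(\eta,p)\in[-1,1]^2$ by
$$\theta=\Omega t+\tfrac12(\omega+\eta),\qquad I=\Omega+\lambda\rho p-J(t,\theta). \tag{4.3}$$
These coordinates do not depend on $c$.

Write $O_1(m)$ for a function of $(t,\eta,p)$ that is $O(m)$ together with its gradient in $(\eta,p)$, uniformly for $c\in\mathcal C$. Then
$$I=\Omega+O_1(\lambda),\qquad \sqrt I=\sqrt\Omega+O_1(\lambda\Omega^{-1/2}),\qquad \dot\theta=I+O_1(1).$$
The numbers $\Omega a^2$, $\Omega^{1/2}a$, $a\lambda$ and $\lambda\Omega^{-1/2}$ are all at most $1$. Also $\gamma_+e^{2i\Omega t-2i\theta}=\rho^2e^{-i\eta}$. It follows that
$$\dot I=2\lambda^2\rho^2\sin\eta-U+O_1(1),$$
where
$$U=2I\operatorname{Im}(\gamma_0e^{-2i\theta})+2\Omega a\operatorname{Im}(\gamma_-e^{-2i\Omega t-2i\theta})+2\sqrt\Omega\operatorname{Im}(G_*e^{-i\theta}).$$
On the other hand,
$$\begin{aligned}\frac{d}{dt}J(t,\theta)={}&2\dot\theta\operatorname{Im}(\gamma_0e^{-2i\theta})+(\Omega+\dot\theta)\,a\operatorname{Im}(\gamma_-e^{-2i\Omega t-2i\theta})\\&+2\Omega^{-1/2}\dot\theta\operatorname{Im}(G_*e^{-i\theta})+O_1(1)\\={}&U+O_1(1).\end{aligned}$$
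The terms $U$ cancel in the derivative of $I+J$. Therefore
$$\dot\eta=2\lambda\rho\,p+O_1(1),\qquad \dot p=2\lambda\rho\sin\eta+O_1(1).$$

**Step 2: a boundary value problem.** We use the Lyapunov–Perron method. Put $X_\pm=\eta\pm p$ and $|X|=\max|X_\pm|$. Then
$$\dot X_\pm=\pm2\lambda\rho X_\pm+\lambda F_\pm(t,X),\qquad F_\pm=\pm2\rho(\sin\eta-\eta)+O_1(\lambda^{-1}).$$
Fix $r\in(0,1)$ small and then take $\Omega$ large. On $|X|\le r$, each $F_\pm$ is bounded by $\rho_0r/4$ and has Lipschitz constant at most $\rho_0/4$. Each is also affine in $c(t)$, with coefficients $O(\Omega)$.

For continuous paths $X:[0,\tau]\to\{|X|\le r\}$, consider the equations
$$X_-(t)=\lambda\int_0^te^{-2\lambda\int_{t'}^t\rho}\,F_-(t',X(t'))\,dt',$$
$$X_+(t)=\frac{r\zeta}2e^{-2\lambda\int_t^\tau\rho}-\lambda\int_t^\tau e^{-2\lambda\int_t^{t'}\rho}\,F_+(t',X(t'))\,dt'.$$
The right sides preserve this set of paths and define a contraction with constant $1/8$ in the supremum norm. They also contract, with constant $1/4$, in the norm $\sup_te^{\rho_0\lambda(\tau-t)}|X(t)|$. Indeed, after inserting the weight, both kernels are at most $\lambda e^{-\rho_0\lambda|t-t'|}$.

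The fixed point solves the ODE and has $X_+(\tau)=r\zeta/2$. Use the supremum norm to vary $c$ and the weighted norm to vary $\zeta$. This gives
$$|X(0)-\tilde X(0)|\lesssim\Omega\|c-\tilde c\|_\infty+e^{-\rho_0\lambda\tau}|\zeta-\tilde\zeta| .$$

Let $H_\tau(c,\zeta)$ be the value of $f$ corresponding to $X(0)$. At each fixed time, the map $X\mapsto f$ given by (4.3) has Lipschitz constant $O(\sqrt\Omega)$. This proves (4.1).

Conversely, at a common time we have $|\theta-\tilde\theta|\le1$, so $|\theta-\tilde\theta|+|I-\tilde I|\lesssim\sqrt\Omega\,|f-\tilde f|$. Hence $|X-\tilde X|\lesssim\sqrt\Omega\,|f-\tilde f|$. At $t=\tau$ this proves (4.2). ∎

## 5. Loss of regularity

**Proposition 5.1.** *Suppose that $0<\sigma\le s<\frac12$ or $\sigma=s=\frac12$. Let $\psi$ be a smooth solution on $[0,T]$, and let $0<\varepsilon<T$. There is a smooth solution $u$ on $[0,T]$ such that*
$$\|u(0)-\psi(0)\|_{H^s}+\|u-\psi\|_{C([0,T];L^4)}+\|(1-\Pi)(u-\psi)\|_T<\varepsilon \tag{5.1}$$
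*and $\|u(t)\|_{H^\sigma}>1/\varepsilon$ for all $t\in[\varepsilon,T]$.*

*Proof.* By Lemma 3.2 we may assume (3.1). We will let $\Omega\to\infty$.

**Step 1: cutoffs.** Put $d=\Omega^{-8}$. We choose $\ell\in(0,d/2)$ and a Lipschitz function $0\le\chi\le1$, supported in $(-d/2,d/2)$, with
$$\chi=1\text{ on }[0,\ell],\qquad\|\chi\|_{H^s(\mathbb T)}\le\Omega^{-8}.$$

- If $s<\frac12$, a cutoff at scale $\ell$ has norm $O(\ell^{1/2-s})$. Take $\ell=\Omega^{-m}$ with $m=m(s)$ large.
- If $s=\frac12$, let $\Lambda\ge0$ be a smooth cutoff of $\log\log(1/|z|)$ supported in $(-d/2,d/2)$. It belongs to $H^{1/2}$. Take $\chi=\min(1,\delta\Lambda)$ with $\delta$ small, and then take $\ell$ small.

Set
$$N=\lceil e^{\rho_0\lambda\varepsilon}\rceil,\qquad M=2\pi N/\ell,\qquad \zeta(z)=1_{[0,\ell]}(z)\sin Mz .$$
Choose $O(\Omega^3)$ times $\tau_j\in[\varepsilon,T]$ so that every $t\in[\varepsilon,T]$ is within $\Omega^{-3}$ of one of them. Choose equally many points $z_j$ so that the intervals $[z_j-d/2,z_j+d/2]$ are disjoint and lie in $(0,\Omega^{-4})$. Let $\chi_j=\chi(\cdot-z_j)$ and $\zeta_j=\zeta(\cdot-z_j)$.

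**Step 2: a fixed point.** The coefficients of the ODE depend on the bump, so the bump must be chosen self-consistently. For $h\in\mathcal B$, define
$$\mathcal Th(z)=\sum_j\chi_j(z)\Big[H_{\tau_j}\big(c_h(z),\zeta_j(z)\big)-\psi_0(0,z)\Big],\qquad z\in[0,\pi),$$
and extend it $\pi$-periodically. The map $\mathcal T$ sends the closed convex set $\mathcal B\subset C(\mathbb T)$ into itself. It is continuous by (4.1) and continuous dependence in $\mathcal A$. Its image is uniformly Lipschitz by (3.4) and (4.1), hence relatively compact. Schauder's theorem gives $h=\mathcal Th$.

**Step 3: the datum is small.** The $j$-th term of $h$ is $\chi_jA_j+B_j$, where
$$A_j=H_{\tau_j}(c_h,0)-\psi_0(0,\cdot),\qquad B_j=H_{\tau_j}(c_h,\zeta_j)-H_{\tau_j}(c_h,0).$$
By (3.4) and (4.1), $A_j$ has $W^{1,\infty}$ norm $O(\Omega^4)$ on $[0,\Omega^{-4}]$, and it extends to $\mathbb T$ with the same bound. Lipschitz functions are multipliers on $H^s$, so $\|\chi_jA_j\|_{H^s}\lesssim\Omega^{-4}$.

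The function $B_j$ is supported in $[z_j,z_j+\ell]$ and satisfies
$$|B_j|\lesssim\Omega^2/N,\qquad|\partial_zB_j|\lesssim\Omega^4+\Omega^2M/N\lesssim\Omega^2/\ell .$$
Interpolating between $L^2$ and $H^1$ gives $\|B_j\|_{H^{1/2}}\lesssim\Omega^2N^{-1/2}$. Summing over $j$,
$$\|h\|_{H^s}\lesssim\Omega^{-1}+\Omega^5N^{-1/2}\longrightarrow0. \tag{5.2}$$

**Step 4: the solution is large.** Let $u=f+g$ have datum $\psi^\sharp(0)+h$. For $z\in[z_j,z_j+\ell]$, the fixed point equation says that
$$f(0,z)=H_{\tau_j}(c_h(z),\zeta_j(z)).$$
On $[z_j,z_j+\ell-\pi/M]$ we have $\zeta_j(z+\pi/M)=-\zeta_j(z)$. So (4.2) gives
$$|f(\tau_j,z+\pi/M)-f(\tau_j,z)|\ge2\Omega^{-1}|\zeta_j(z)|$$
on that interval. By (3.3), moving the time by at most $\Omega^{-3}$ changes the left side by $O(\Omega^{-3/2})$. Therefore
$$\|f(t,\cdot+\pi/M)-f(t,\cdot)\|_{L^2}\gtrsim\Omega^{-1}\ell^{1/2}\qquad\text{for all }t\in[\varepsilon,T]. \tag{5.3}$$

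Now replace $h$ by a sufficiently fine mollification, which still lies in $\mathcal B$. The solution becomes smooth, (5.2) is preserved, and (5.3) persists by continuous dependence in $\mathcal A$. Since $\|f(\cdot+\delta)-f\|_{L^2}\lesssim|\delta|^\sigma\|f\|_{H^\sigma}$, we get
$$\inf_{t\in[\varepsilon,T]}\|u(t)\|_{H^\sigma}\gtrsim\Omega^{-1}\ell^{1/2}M^\sigma\gtrsim\Omega^{-1}\ell^{1/2-\sigma}N^\sigma .$$
Here $N\ge\exp(\rho_0\varepsilon\Omega^{1/6})$, and either $\ell=\Omega^{-m}$ or $\sigma=\frac12$. So the right side tends to infinity.

Finally, the left side of (5.1) tends to zero. This follows from (3.2), (3.3), (5.2), the $H^{1/2}$ bound on the driving wave, and $\Omega^{1/2}|E|^{1/4}\to0$. ∎

### Proof of Theorem 2

Choose $s_n\uparrow\frac12$ with $s_1\ge\max(s,\frac14)$, and let $\sigma_n=1/(4n)$. Put $u^0=\psi$. Obtain $u^n=f^n+g^n$ from $u^{n-1}$ by Proposition 5.1 with parameters $(s_n,\sigma_n,\varepsilon_n)$, where $\varepsilon_1<\min(\varepsilon/2,T)$ and the later $\varepsilon_n$ are chosen as follows.

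Since $u^n$ is smooth, some fixed Fourier truncation of $u^n(t)$ has $H^{\sigma_n}$ norm greater than $1/\varepsilon_n$ throughout $[\varepsilon_n,T]$. Hence there is $\delta_n>0$ such that every $v$ within $\delta_n$ of $u^n$ in $C([0,T];L^4)$ satisfies
$$\|v(t)\|_{H^{\sigma_n}}>1/\varepsilon_n\quad\text{on }[\varepsilon_n,T].$$
Let $K_n=1+\sup|f^n(0,\cdot)|$, and choose
$$\varepsilon_{n+1}<\min\big(\varepsilon_n/2,\ \delta_n/2,\ e^{-nK_n^2}\big).$$

Then $u^n$ converges in $C([0,T];L^4)$ to a solution $u$. The data converge in every $H^r$ with $r<\frac12$, and $\|u(0)-\psi(0)\|_{H^s}<\varepsilon$. Given $t\in(0,T]$ and $\sigma>0$, we have $\|u(t)\|_{H^\sigma}\ge\|u(t)\|_{H^{\sigma_n}}>1/\varepsilon_n$ for all large $n$. So $u(t)\notin H^\sigma$.

By (5.1), $u$ belongs to the class
$$\big\{v\in C([0,T];L^4):\ \|(1-\Pi)v\|_T<\infty\big\}. \tag{5.4}$$
Let $v=f+g$ be any solution in this class with $v(0)=u(0)$. Its rows satisfy Duhamel's formula, and (2.2) holds for almost every $z$. Put $\mu_n=1+|f(0,\cdot)|+|f^n(0,\cdot)|$, which is bounded in $L^4$. By (2.3), $|f|+|f^n|\lesssim\mu_n$, uniformly in $n$.

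Let $E_n=\{z:|f(0,z)-f^n(0,z)|>\varepsilon_{n+1}^{1/2}\}$. Chebyshev's inequality gives $|E_n|\lesssim\varepsilon_{n+1}^2$, so $\int_{E_n}\mu_n^3\lesssim\varepsilon_{n+1}^{1/2}$. Off $E_n$ we have $\mu_n\lesssim K_n$. Set
$$D_n(t)=\|g-g^n\|_t+\|f-f^n\|_{L^\infty([0,t]\times E_n^c)} .$$
Argue as in Lemma 3.3, using (2.5) with $m=1_{E_n}\mu_n^3$. This yields
$$D_n(t)\lesssim\varepsilon_{n+1}^{1/2}+K_n^2\int_0^tD_n(t')\,dt' .$$
Hence $D_n(T)\lesssim\varepsilon_{n+1}^{1/2}e^{CK_n^2}\to0$, so $g=(1-\Pi)u$. Uniqueness for the ODE (2.2) then gives $v=u$. ∎

## 6. The endpoint $H^{1/2}$

Write frequencies as $n=(\xi,k)$ and put $Q(n)=\xi k$, so that $S(t)$ has symbol $e^{-itQ(n)}$. Define *columns* in the same way as rows, with $z$ and $w$ interchanged. Let $Z(v)$ be the supremum of the $L^\infty(\mathbb T)$ norms of all rows and columns of $v$.

We use the norms $\|v\|_{X^{s,b}}=\|S(-t)v\|_{H^b_tH^s}$ and their restrictions $X^{s,b}(I)$ to time intervals. Fix
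$$b=\tfrac8{15},\qquad b'=\tfrac49=\tfrac56b,\qquad\text{so that}\qquad 1-b-b'=\tfrac1{45}.$$
Recall that $X^{s,b}(I)\subset C(I;H^s)$.

Decompose $v^1\overline{v^2}v^3=\mathcal R+\mathcal N$, where $\mathcal R$ contains the interactions whose four frequencies lie in one row or in one column. Thus $\mathcal R$ equals $\sum_kv^1_k\overline{v^2_k}v^3_ke^{ikw}$, plus the analogous sum over columns, minus the terms with four equal frequencies. Since $|\hat v(n)|\le Z(v)$, we have
$$\|\mathcal R\|_{L^2}\lesssim Z(v^i)Z(v^j)\|v^l\|_{L^2}\qquad\text{whenever }\{i,j,l\}=\{1,2,3\}. \tag{6.1}$$

**Lemma 6.1.** *Whenever $\{i,j,l\}=\{1,2,3\}$,*
$$\|\mathcal N\|_{X^{0,-b'}}\lesssim\|v^i\|_{X^{2/5,b}}\|v^j\|_{X^{2/5,b}}\|v^l\|_{X^{0,b}} .$$

*Proof.* **Step 1: a divisor bound.** We recall that for $\nu\ne0$, the equation $Q(n)=\nu$ has $O_\delta(L^\delta)$ solutions in any square of side $L\ge1$. For $|\nu|\le L^6$ this is the usual divisor bound. Suppose $|\nu|>L^6$. Three distinct divisors of modulus at least $|\nu|^{1/2}$ in an interval of length $L$ would have least common multiple at least $|\nu|^{3/2}L^{-3}>|\nu|$. This is impossible, so there are at most four solutions.

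**Step 2: fixed modulation.** For $m\in\mathbb Z$, let $\Gamma_m$ be the set of quadruples, not contained in one row or one column, with
$$n_1+n_3=n_2+n_4,\qquad Q(n_1)-Q(n_2)+Q(n_3)-Q(n_4)=m .$$
Let $a_1,\dots,a_4\ge0$, and suppose two of them are supported in $\{|n|\le L\}$. We claim that, uniformly in $m$,
$$\sum_{\Gamma_m}\prod_{\nu=1}^4a_\nu(n_\nu)\lesssim_\delta L^\delta\prod_{\nu=1}^4\|a_\nu\|_{\ell^2}. \tag{6.2}$$

The two unrestricted frequencies have sum or difference $O(L)$. By decomposing into squares and applying Cauchy–Schwarz, we may assume that each $a_\nu$ is supported in a square of side $O(L)$. Put $d=n_1-n_3$ and $e=n_2-n_4$. Then $Q(d)-Q(e)=2m$.

Consider first the quadruples with $Q(d)Q(e)\ne0$. By Step 1, each pair $(n_1,n_3)$ has $O(L^\delta)$ completions, and so does each pair $(n_2,n_4)$. Cauchy–Schwarz gives (6.2) for this part.

For the remaining quadruples, we may assume by symmetry that $n_1$ and $n_3$ lie in the same row $k$. Then $n_2$ and $n_4$ lie in rows $k+\kappa$ and $k-\kappa$, with $\kappa\ne0$. Given $(n_1,n_2)$, the modulation is an affine function of the first coordinate of $n_3$, with slope $\kappa$. So there is at most one completion. The same holds given $(n_3,n_4)$. Cauchy–Schwarz again applies, and (6.2) follows.

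**Step 3: summation.** Suppose $v^i$ and $v^j$ have frequencies in $\{|n|\le L\}$, and let $v^4\in X^{0,b}$. Let $A_\nu(\tau)$ be the $\ell^2_n$ norm of the space-time Fourier transform of $S(-t)v^\nu$, and put $\check A(\tau)=A(-\tau)$. By (6.2),
$$\Big|\iint\mathcal N\,\overline{v^4}\Big|\lesssim L^\delta\sum_{m\in\mathbb Z}(A_1*\check A_2*A_3*\check A_4)(m)\lesssim L^\delta\prod_{\nu=1}^4\sum_{m\in\mathbb Z}\|A_\nu\|_{L^2[m,m+1]} .$$
Since $b>\frac12$, this gives
$$\|\mathcal N\|_{X^{0,-b}}\lesssim L^\delta\prod_{\nu=1}^3\|v^\nu\|_{X^{0,b}} .$$
Young's inequality, with $\hat v^i$ and $\hat v^j$ in $L^\infty_t\ell^1_n$, gives the same bound for $\|\mathcal N\|_{X^{0,0}}$ with $L^2$ in place of $L^\delta$. By Hölder's inequality, the bound holds in $X^{0,-b'}$ with the factor $L^{1/3+\delta}$. Since $\frac13<\frac25$, we can sum over the dyadic pieces of $v^i$ and $v^j$. ∎

**Lemma 6.2.** *Let $u$ be a smooth solution on $[0,T]$, where $T\le1$, with $\|u\|_{X^{2/5,b}([0,T])}\le K$. Then*
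$$Z(u(t))\le C_K\big(1+Z(u(0))\big)\qquad\text{for }t\in[0,T].$$

*Proof.* Fix $k$ and $z_0$, and define
$$\mathcal Lv(t,w)=\sum_{l\ne k}v_l(t,z_0+kt)e^{i(l-k)w}.$$
The function $t\mapsto u_k(t,z_0+kt)$ solves (2.2) with $g=\mathcal Lu$.

For $v=S(t)\phi$, the coefficients in this sum are $\phi_l(z_0+(k-l)t)$. So $\|\mathcal Lv\|_{L^2([0,2\pi]\times\mathbb T)}\lesssim\|\phi\|_{L^2}$. If $\phi$ has frequencies in $\{|n|\le L\}$, then also $\|\mathcal Lv\|_{L^\infty}\lesssim L\|\phi\|_{L^2}$. Hence $\|\mathcal Lv\|_{L^3}\lesssim L^{1/3}\|\phi\|_{L^2}$.

Every $v\in X^{0,b}$ can be written as $\int e^{i\tau t}S(t)\phi^\tau\,d\tau$, with $\int\|\phi^\tau\|_{L^2}\,d\tau\lesssim\|v\|_{X^{0,b}}$. Apply this to the dyadic pieces of $u$ and sum. We obtain $\|\mathcal Lu\|_{L^3([0,T]\times\mathbb T)}\lesssim K$, uniformly in $k$ and $z_0$.

Therefore $\int_0^T|W|\,dt\lesssim K^2$ and $\int_0^T|G|\,dt\lesssim K^3$. Inequality (2.3) now bounds the rows. The columns are treated in the same way. ∎

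**Lemma 6.3.** *For each $K$ there is $T_0(K)\in(0,1]$ with the following property. Let $u,\tilde u$ be smooth solutions on $[0,T]$, where $T\le T_0(K)$. Suppose their $X^{2/5,b}([0,T])$ norms are at most $K$, and that $Z(u(t)),Z(\tilde u(t))\le B$. Then each $v\in\{u-\tilde u,\ u,\ \partial_zu,\ \partial_wu\}$ satisfies*
$$\|v\|_{X^{0,b}([0,T])}\le Ce^{C\sqrt TB^2}\|v(0)\|_{L^2},$$
*with an absolute constant $C$.*

*Proof.* The difference solves $iv_t+v_{zw}=-F$ with $F=(|u|^2+|\tilde u|^2)v+u\tilde u\bar v$. The case $v=u$ corresponds to $\tilde u=0$. The derivatives solve the same equation with $\tilde u=u$.

Let $I=[t_0,t_0+\delta]\subset[0,T]$ and $\beta\in\{0,b'\}$. We use the standard linear estimates
$$\Big\|\int_{t_0}^tS(t-t')F\,dt'\Big\|_{X^{0,b}(I)}\lesssim\delta^{1-b-\beta}\|F\|_{X^{0,-\beta}(I)},$$
$$\Big\|\int_{t_0}^tS(t-t')F\,dt'\Big\|_{L^\infty(I;L^2)}\lesssim\delta^{1/2-\beta}\|F\|_{X^{0,-\beta}(I)} .$$
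The first is [GTV, Lemma 2.1]. The second follows by duality from $\|1_{[t_0,t]}\|_{H^\beta}\lesssim\delta^{1/2-\beta}$.

Apply them with $\beta=0$ to the $\mathcal R$ part of $F$, and with $\beta=b'$ to the $\mathcal N$ part. Put $Y=\|v\|_{L^\infty(I;L^2)}+\delta^{b-1/2}\|v\|_{X^{0,b}(I)}$. By (6.1) and Lemma 6.1,
$$Y\lesssim\|v(t_0)\|_{L^2}+\big(\delta^{1/45}K^2+\delta B^2\big)Y .$$
Choose $T_0$ so that $T_0^{1/45}K^2$ is small. Divide $[0,T]$ into $O(1+TB^2)$ intervals on which $\delta B^2$ is small. Iteration gives $\|v\|_{L^\infty L^2}\le Ce^{CTB^2}\|v(0)\|_{L^2}$.

Finally, apply the first linear estimate on all of $[0,T]$ and absorb the $\mathcal N$ term:
$$\|v\|_{X^{0,b}([0,T])}\lesssim\|v(0)\|_{L^2}+T^{3/2-b}B^2\|v\|_{L^\infty L^2}.$$
Since $T^{3/2-b}\le\sqrt T$, the lemma follows. ∎

We also need a continuation principle.

> $(*)$ If smooth solutions on $[0,T]$ are bounded in $L^\infty_tH^1$ and their data converge in $C^\infty$, then they converge in $C^\infty([0,T]\times\mathbb T^2)$ to a solution.

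Indeed, the Brezis–Gallouet inequality [BG] states that $\|u\|_{L^\infty}^2\lesssim(1+\|u\|_{H^1}^2)\log(2+\|u\|_{H^2})$. Combined with $\||u|^2u\|_{H^m}\lesssim\|u\|_{L^\infty}^2\|u\|_{H^m}$, it gives uniform bounds in $H^2$, and then in every $H^m$. Convergence follows from Gronwall's inequality.

### Proof of Theorem 3

We may assume $R\ge1$. All $X^{s,b}$ norms below are taken on $[0,T]$. Let $P_{\le L}$ be the Fourier projection to $\{|n|\le L\}$.

For $\phi\in B_R$, put $\phi^0=0$ and $\phi^j=P_{\le2^j}\phi$ for integers $j\ge1$. Define $\phi^r$ for real $r\ge0$ by linear interpolation. For $r\in[j,j+1]$,
$$\|\phi^r\|_{H^1}\lesssim2^{j/2}R,\qquad\|\phi^r-\phi^j\|_{L^2}\lesssim2^{-j/2}R,\qquad Z(\phi^r)^2\lesssim(j+1)R^2 .$$
The last bound is Cauchy–Schwarz along a row or column. Let $u^r$ be the smooth solution with datum $\phi^r$.

**A uniform bound.** Put $K=C_0R$, with $C_0$ to be chosen, and let $T\le T_0(K)$. Call $r_*$ *good* if for every $r\le r_*$ the solution $u^r$ exists on $[0,T]$ and $\|u^r\|_{X^{2/5,b}}\le K$. Clearly $0$ is good.

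Suppose $r_*$ is good and $j\le r\le\min(j+1,r_*)$. Lemma 6.2 bounds $Z(u^r(t))$ and $Z(u^j(t))$ by a number $B_j$ with $B_j^2\le C_{K,R}(j+1)$. Lemma 6.3 gives
$$\|u^r\|_{X^{1,b}}\lesssim Re^{C\sqrt TB_j^2}2^{j/2},\qquad\|u^r-u^j\|_{X^{0,b}}\lesssim Re^{C\sqrt TB_j^2}2^{-j/2}.$$
Interpolating,
$$\|u^r-u^j\|_{X^{\sigma,b}}\lesssim Re^{C\sqrt TB_j^2}\,2^{-j(1/2-\sigma)},\qquad0\le\sigma\le1. \tag{6.3}$$

Choose $T$ so small that $e^{C\sqrt TC_{K,R}}\le2^{1/20}$. Summing (6.3) with $\sigma=\frac25$ gives $\|u^r\|_{X^{2/5,b}}\le C_1R$ for $r\le r_*$, where $C_1$ is absolute. Take $C_0=2C_1$; then $T$ depends only on $R$.

By continuous dependence, the set of good parameters is open in $[0,\infty)$. By the $X^{1,b}$ bound and $(*)$, it is closed. So every $r$ is good.

**Smooth data.** If $\phi$ is smooth, then $Z(\phi^j)$ and $\|\phi^j\|_{H^1}$ are bounded in $j$. Lemmas 6.2 and 6.3 bound $u^j$ in $L^\infty_tH^1$. By $(*)$, $u^j$ converges to a smooth solution on $[0,T]$ with datum $\phi$.

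**General data.** For every fixed $j_0$,
$$Z(\phi^j)\lesssim R\sqrt{j_0+1}+\sqrt{j+1}\,\|\phi-\phi^{j_0}\|_{H^{1/2}} .$$
Hence $Z(\phi^j)^2=o(j)$, uniformly for $\phi$ in a compact subset of $B_R$. By Lemma 6.2, we may take $B_j^2=o(j)$ in (6.3).

It follows that $\sum_j(u^{j+1}-u^j)$ converges in $C([0,T];H^\sigma)$ for every $\sigma<\frac12$, uniformly on compact sets of data. Each map $\phi\mapsto u^j$ is continuous, so the limit map is continuous. The limit solves the equation because $H^{1/3}\subset L^3$. The extension is unique because smooth data are dense. This proves part 1.

**Generic loss.** By part 1, the function $(\phi,t)\mapsto\|u(t)\|_{H^{1/2}}\in[0,\infty]$ is lower semicontinuous. So for each integer $m\ge2$ the set
$$\mathcal O_m=\{\phi\in B_R:\ \|u(t)\|_{H^{1/2}}>m\ \text{ for all }t\in[T/m,T]\}$$
is open. It is dense by Proposition 5.1 with $s=\sigma=\frac12$, applied to solutions with smooth data in $B_R$. Baire's theorem, applied to $\bigcap_m\mathcal O_m$, proves part 2. ∎

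## 7. Proof of Theorem 1

**Sufficiency.** By density and a diagonal argument, we may assume that $\phi$ is smooth. In cases (b) and (c), apply Proposition 5.1 to the local solution with datum $\phi$, and take $t_n=\varepsilon_n\to0$.

In case (a), take the datum $\phi+AF$, where $F=e^{iNz}+e^{2iNz}$, $N$ is even and $A$ is large. Note that $S(t)F=F$, that $\|F\|_{\mathcal A}=2$, and that $|F|^2F$ has mean $1$.

For a small absolute constant $\kappa>0$, the contraction argument in $\mathcal A$ gives a solution up to time $t_A=\kappa A^{-2}$, with
$$\|u-AF\|_{t_A}\le C\kappa A+\|\phi\|_{\mathcal A}.$$
The spatial mean $m(t)$ of $u$ therefore satisfies
$$m'(t)=iA^3\big(1+O(\kappa)+O_\phi(A^{-1})\big).$$
Hence, for every $\sigma\in\mathbb R$ and all large $A$,
$$\|u(t_A)\|_{H^\sigma}\gtrsim|m(t_A)|\gtrsim\kappa A,$$
uniformly in $N$. Take $A=\log N$ and let $N\to\infty$. Then $t_A\to0$, and $\|AF\|_{H^s}\lesssim N^s\log N\to0$ because $s<0$.

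**Necessity.** The remaining pairs with $\sigma\le s$ fall into three cases.

- If $\sigma\le0\le s$, conservation of the $L^2$ norm excludes inflation.
- If $\sigma<s=\frac12$, Theorem 3 excludes it.
- If $s>\frac12$, local well-posedness in $H^s$ [W] excludes it. ∎

## References

[AC] T. Alazard, R. Carles, *Loss of regularity for supercritical nonlinear Schrödinger equations*, arXiv:math/0701857.

[ACM] G. Alberti, G. Crippa, A. Mazzucato, *Loss of regularity for the continuity equation with non-Lipschitz velocity field*, arXiv:1802.02081.

[B] J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I*, Geom. Funct. Anal. 3 (1993).

[BC] H. Bahouri, J.-Y. Chemin, *Équations de transport relatives à des champs de vecteurs non-lipschitziens et mécanique des fluides*, Arch. Rational Mech. Anal. 127 (1994).

[BG] H. Brezis, T. Gallouet, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980).

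[BOW] E. Başakoğlu, T. Oh, Y. Wang, *Sharp unconditional well-posedness of the 2-d periodic cubic hyperbolic nonlinear Schrödinger equation*, arXiv:2509.01650.

[CG] R. Carles, L. Gassot, *Pathological set with loss of regularity for nonlinear Schrödinger equations*, arXiv:2304.10958.

[CK] R. Carles, T. Kappeler, *Norm-inflation for periodic NLS equations in negative Sobolev spaces*, arXiv:1507.04218.

[GTV] J. Ginibre, Y. Tsutsumi, G. Velo, *On the Cauchy problem for the Zakharov system*, J. Funct. Anal. 151 (1997).

[HK] S. Herr, B. Kwak, *Strichartz estimates and global well-posedness of the cubic NLS on $\mathbb T^2$*, Forum Math. Pi 12 (2024).

[L] G. Lebeau, *Perte de régularité pour les équations d'ondes sur-critiques*, Bull. Soc. Math. France 133 (2005).

[LSW] R. Liang, S. Shen, Y. Wang, *Sharp Strichartz estimates on quadratic irrational tori*, arXiv:2609.21069.

[LZ] B. Liu, X. Zheng, *On sharp Strichartz estimate for hyperbolic Schrödinger equation on $\mathbb T^3$*, arXiv:2510.01886.

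[O] T. Oh, *A remark on norm inflation with general initial data for the cubic nonlinear Schrödinger equations in negative Sobolev spaces*, arXiv:1509.08143.

[SW] S. Shen, Y. Wang, *Norm inflation for the cubic hyperbolic NLS on $\mathbb T^2$*, arXiv:2606.19309.

[W] Y. Wang, *Periodic cubic hyperbolic Schrödinger equation on $\mathbb T^2$*, arXiv:1205.5205.
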